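\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Sums of $s+1$ pseudo $s$-th powers]{Sums of $s+1$ pseudo $s$-th powers:\\ a short proof with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cilleruelo, Deshouillers, Lambert and Plagne proved that, almost surely, every large integer $n$ is a sum of $s+1$ pseudo $s$-th powers, one of which is below $(c\log n)^s$, provided that $c$ exceeds an explicit constant. We give a short and self-contained proof, valid for a wider range of $c$. The same lemmas yield their two theorems on additive complements and show that our range is the best possible.
\end{abstract}

\maketitle

\section{Introduction}

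In 1960, Erd\H os and R\'enyi \cite{ER} introduced the following random substitute for the $s$-th powers, where $s\ge2$ is an integer. Each positive integer $x$ is placed in a set $A$, independently of the others, with probability
$$
p_x=\frac1s\,x^{-1+1/s}.
$$
One calls $A$ a sequence of {\em pseudo $s$-th powers}. The set $sA$ of sums of $s$ of its elements is governed by the constant
$$
\lambda_s=\frac{\Gamma(1/s)^s}{s^s\,s!}=\frac{\Gamma(1+1/s)^s}{s!}<\frac12 .
$$
Goguel \cite{G} (see also Landreau \cite{L}) showed that $sA$ almost surely misses a proportion $e^{-\lambda_s}$ of the integers, and Cilleruelo and Deshouillers \cite{CD} found the size of its longest gaps. With one more summand, every large integer is almost surely represented, by a theorem of Deshouillers and Iosifescu \cite{DI}.

Cilleruelo, Deshouillers, Lambert and Plagne \cite{CDLP} proved that this extra summand can be taken very small. Their main theorem is the statement below under the hypothesis $c>(\lambda_s(1-2\lambda_s))^{-1}$. Our purpose is to give a simpler proof, which also requires less of $c$.

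\begin{thm}\label{th1}
Let $s\ge2$ and $c>\lambda_s^{-1}$. With probability $1$, all but finitely many positive integers $n$ have a representation
\begin{equation}\label{rep}
n=a_1+\cdots+a_{s+1},\qquad a_i\in A,\qquad a_{s+1}<(c\log n)^s.
\end{equation}
\end{thm}

In \cite{CDLP}, following \cite{DI}, Janson's inequality is applied to all $s+1$ summands at once. Most of the work goes into the correlation term, which is split into several cases and treated with convolution estimates from \cite{CD}. Representations sharing their small summand make this term comparable to the main one, whence the factor $1-2\lambda_s$.

Two changes remove this computation. First, we condition on the elements of $A$ below $(c\log n)^s$, so that sharing one of them no longer creates any dependence. Second, we look for the other $s$ summands only above $n/(2\log n)$. There $p_x$ is constant up to logarithmic factors, and a crude count disposes of all the remaining overlaps. Both devices are familiar in other settings; for instance, representations with large summands are singled out in Vu's work on thin bases \cite{V}.

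The same tools give the two theorems of \cite{CDLP} on additive complements of $sA$. For a set $B$ of positive integers, we write $B(x)=|B\cap[1,x]|$.

\begin{thm}[\cite{CDLP}]\label{th2}
Fix a set $B$ with $\liminf B(n)/\log n>\lambda_s^{-1}$. With probability $1$, every large integer is the sum of an element of $B$ and $s$ distinct elements of $A$.
\end{thm}

\begin{thm}[\cite{CDLP}]\label{th3}
Fix a set $B$ with $\liminf B(n)/\log n<\lambda_s^{-1}$. With probability $1$, infinitely many positive integers lie outside $B+sA$.
\end{thm}

The authors of \cite{CDLP} expected the conclusion of Theorem \ref{th1} to fail for $c<\lambda_s^{-1}$, and left this open. We confirm it, and settle the limit case too.

\begin{thm}\label{th4}
Let $0<c\le\lambda_s^{-1}$. With probability $1$, infinitely many positive integers $n$ have no representation \eqref{rep}.
\end{thm}

Section \ref{sec2} contains three lemmas, from which Theorem \ref{th1} is deduced in Section \ref{sec3}. These two sections form a complete proof, relying only on Chebyshev's inequality, the Borel--Cantelli lemma, Fatou's lemma and Dirichlet's integral. Sections \ref{sec4}, \ref{sec5} and \ref{sec6} treat Theorems \ref{th2}, \ref{th3} and \ref{th4} in turn.

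\section{Preparatory lemmas}\label{sec2}

Comparison with an integral gives
\begin{equation}\label{mass}
X^{1/s}-1\le\sum_{x\le X}p_x\le X^{1/s}\qquad(X\ge1).
\end{equation}
Thus $A(j^{2s})$ has mean $j^2+O(1)$ and variance at most $j^2$. By Chebyshev's inequality and the Borel--Cantelli lemma, $A(j^{2s})\sim j^2$ almost surely. By monotonicity, we recover the estimate of \cite{ER}:
\begin{equation}\label{count}
A(x)\sim x^{1/s}\quad\text{almost surely}.
\end{equation}

For a finite set $\omega$ of positive integers, let $\sigma(\omega)$ be the sum of its elements, and let $p(\omega)=\prod_{x\in\omega}p_x=\Prob(\omega\subset A)$. We write $\omega\sim\omega'$ when the two sets are distinct and intersect. For a finite family $\Omega$ of such sets, put
$$
\mu(\Omega)=\sum_{\omega\in\Omega}p(\omega),\qquad
\eta(\Omega)=\max_{\omega\in\Omega}\sum_{\substack{\omega'\in\Omega\\ \omega'\sim\omega}}p(\omega'\setminus\omega),
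$$
with $\eta(\emptyset)=0$. We say that a set {\em avoids} $\Omega$ if it contains no member of $\Omega$.

The first lemma is classical. The upper bound is a form of Janson's inequality \cite{JLR}, and the lower bound, which Theorem \ref{th1} does not need, is a case of Harris's inequality \cite{H}. We include a direct proof, a variant of the induction of Boppana and Spencer \cite{BS} (see also \cite{RW}).

\begin{lem}\label{avoid}
With $\mu=\mu(\Omega)$ and $\eta=\eta(\Omega)$, we have
$$
\prod_{\omega\in\Omega}(1-p(\omega))\le\Prob(A\text{ avoids }\Omega)\le e^{-(1-\eta)\mu}.
$$
\end{lem}

\begin{proof}
List the members of $\Omega$ as $\omega_1,\omega_2,\dots$. Let $\D_i$ be the collection of sets avoiding $\{\omega_1,\dots,\omega_i\}$, and let $q_i=\Prob(A\in\D_i)$, so that $q_0=1$. For any finite set $S$, the random set $A\cup S$ is independent of the event $S\subset A$, and equals $A$ on that event. As $\D_i$ is closed under taking subsets,
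\begin{equation}\label{plant}
\Prob(S\subset A,\ A\in\D_i)=p(S)\,\Prob(A\cup S\in\D_i)\le p(S)\,q_i.
\end{equation}
For $S=\omega=\omega_{i+1}$, the left side is $q_i-q_{i+1}$, and the lower bound follows by induction.

If $A\in\D_i$ but $A\cup\omega\notin\D_i$, then $\omega'\setminus\omega\subset A$ for some $\omega'\sim\omega$ in $\Omega$. By \eqref{plant} with $S=\omega'\setminus\omega$, this situation has probability at most $\eta q_i$. Hence
$$
q_i-q_{i+1}=p(\omega)\,\Prob(A\cup\omega\in\D_i)\ge p(\omega)(1-\eta)\,q_i .
$$
So $q_{i+1}\le e^{-(1-\eta)p(\omega)}q_i$, and the upper bound follows by induction.
\end{proof}

The next lemma is the only estimate on overlaps that we shall need.

\begin{lem}\label{overlap}
Let $1\le y\le N$, and let $\Omega$ be a family of $s$-element subsets of $[y,N]$ on which $\sigma$ takes at most $k$ values. Then $\eta(\Omega)\le 2^sk\,(N/y)^sN^{-1/s}$.
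\end{lem}

\begin{proof}
Fix $\omega$, and group the sets $\omega'\sim\omega$ according to $\omega\cap\omega'$. There are at most $2^s$ groups. Within a group, $j=|\omega'\setminus\omega|$ is fixed and $1\le j\le s-1$. Each $\omega'$ in the group is determined by its sum and by $j-1$ of its elements outside $\omega$. The group therefore contributes at most
$$
kN^{j-1}\,y^{-j+j/s}=k\,(N/y)^j\,\frac{y^{j/s}}{N}\le k\,(N/y)^sN^{-1/s}.\qedhere
$$
\end{proof}

For an integer $z\ge3$, let $R_z$ be the family of $s$-element sets with sum $z$ whose elements all exceed $z/\log z$. The last lemma is a one-sided, truncated form of \cite[Lemma 3]{L}. It rests on Dirichlet's integral: with $t_s=1-t_1-\cdots-t_{s-1}$,
\begin{equation}\label{dir}
\int_{t_1,\dots,t_s>0}(t_1\cdots t_s)^{-1+1/s}\,dt_1\cdots dt_{s-1}=\Gamma(1/s)^s.
\end{equation}

\begin{lem}\label{mean}
We have $\liminf_{z\to\infty}\mu(R_z)\ge\lambda_s$.
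\end{lem}

\begin{proof}
For $t\in\mathbb R^{s-1}$, put $x_i=\lceil zt_i\rceil$ for $i<s$, and $x_s=z-x_1-\cdots-x_{s-1}$. Define $f_z(t)=\prod_{i=1}^s(x_i/z)^{-1+1/s}$ if $\{x_1,\dots,x_s\}\in R_z$, and $f_z(t)=0$ otherwise. Each $\omega\in R_z$ arises on $s!$ cubes of volume $z^{1-s}$, on which $f_z=s^sz^{s-1}p(\omega)$. So $\int f_z=s^ss!\,\mu(R_z)$. If $t_1,\dots,t_s$ are positive and distinct, then $f_z(t)\to(t_1\cdots t_s)^{-1+1/s}$. Fatou's lemma and \eqref{dir} give the result.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

For a set of integers $B\subset[1,n/2]$, let
$$
\Omega(n,B)=\bigcup_{b\in B}R_{n-b}.
$$
If $A$ does not avoid this family, then $n$ is the sum of an element of $B$ and $s$ distinct elements of $A$. All members of the family lie in $I_n=[n/(2\log n),n]$.

We start with a deterministic set $B$. The following bound is a version, uniform in $B$, of the one used in \cite{CDLP} for Theorem \ref{th2}.

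\begin{prop}\label{cover}
Let $\gamma>\lambda_s^{-1}$. There is $\delta>0$ such that, for all large $n$ and every $B\subset[1,n/2]$ with $|B|\ge\gamma\log n$,
$$
\Prob\big(A\text{ avoids }\Omega(n,B)\big)\le n^{-1-\delta}.
$$
\end{prop}

\begin{proof}
Shrinking $B$ can only increase the probability, so we may assume that $|B|=\lceil\gamma\log n\rceil$. The families $R_{n-b}$ are disjoint and $n-b\ge n/2$. Lemmas \ref{mean} and \ref{overlap} thus give, uniformly in $B$,
$$
\mu(\Omega(n,B))\ge(\gamma\lambda_s-o(1))\log n,\qquad \eta(\Omega(n,B))\ll n^{-1/s}(\log n)^{s+1}.
$$
By Lemma \ref{avoid}, any positive $\delta<\gamma\lambda_s-1$ will do.
\end{proof}

To prove the theorem, fix $\gamma$ with $\lambda_s^{-1}<\gamma<c$, and let
\begin{equation}\label{Bn}
B_n=\{a\in A:\ a<(c\log n)^s\}.
\end{equation}
Take $n$ so large that $(c\log n)^s<n/(2\log n)$. Then $B_n$ is independent of $A\cap I_n$. We may therefore condition on the value of $B_n$ and apply Proposition \ref{cover}, which gives
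$$
\Prob\big(|B_n|\ge\gamma\log n\ \text{ and }\ A\text{ avoids }\Omega(n,B_n)\big)\le n^{-1-\delta}.
$$
By the Borel--Cantelli lemma, almost surely only finitely many of these events occur. But \eqref{count} shows that, almost surely, $|B_n|\ge\gamma\log n$ for all large $n$. Hence, almost surely, $A$ contains a member of $\Omega(n,B_n)$ for all large $n$, and this is a representation \eqref{rep}. \qed

\section{Proof of Theorem \ref{th2}}\label{sec4}

By hypothesis, there is $\gamma>\lambda_s^{-1}$ such that $B(n/2)\ge\gamma\log n$ for all large $n$. Apply Proposition \ref{cover} to $B\cap[1,n/2]$, and then the Borel--Cantelli lemma. \qed

\section{Proof of Theorem \ref{th3}}\label{sec5}

We use the second moment method, as in \cite[Section 5]{CDLP}. Representations with small or repeated summands must now be taken into account. We only bound their weight on average over $n$, so that Lemma \ref{overlap} is again sufficient. The statement is arranged to serve for Theorem \ref{th4} as well.

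\begin{prop}\label{miss}
Let $B\subset[1,N]$ be a set of integers with
\begin{equation}\label{small}
\lambda_s|B|\le\log N-4\log\log N.
\end{equation}
The probability that $B+s(A\cup B)$ contains all the integers of $(\sqrt N,N]$ tends to $0$ as $N\to\infty$, uniformly in $B$.
\end{prop}

\begin{proof}
We may assume that $B$ is not empty. Put $L=\log N$, $y=NL^{-4s}$ and $m=\lambda_s|B|$. All estimates below are uniform in $B$.

For $1\le n\le N$, let $F_n$ be the event $n\notin B+s(A\cup B)$. It says that $A$ avoids the family of all sets $\{x_1,\dots,x_s\}\setminus B$, where the $x_i$ are positive integers, not necessarily distinct, with $n-x_1-\cdots-x_s\in B$. Let $\Omega_n$ consist of the members of this family that have $s$ elements, all greater than $y$, and let $\Omega'_n$ consist of the others. Write $\mu_n=\mu(\Omega_n)$ and $\nu_n=\mu(\Omega_n')$.

\smallskip
(i) {\em Averages.} A given $s$-element set $\omega$ occurs only for $n\in\sigma(\omega)+B$. Using $p_x\le\frac1s\int_{x-1}^xt^{-1+1/s}\,dt$, and then \eqref{dir} on each slice $t_1+\cdots+t_s=u$, we get
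$$
\sum_{n\le N}\mu_n\le\frac{|B|}{s^ss!}\int_{\substack{t_1,\dots,t_s>0\\ t_1+\cdots+t_s\le N}}(t_1\cdots t_s)^{-1+1/s}\,dt_1\cdots dt_s=mN.
$$
A given set with $j<s$ elements occurs for at most $|B|(|B|+s)^s$ values of $n$. By \eqref{mass},
$$
\sum_{n\le N}\nu_n\le|B|\,y^{1/s}N^{1-1/s}+|B|(|B|+s)^s\sum_{j=0}^{s-1}N^{j/s}\ll NL^{-3}.
$$
Call $n\in(\sqrt N,N]$ {\em good} if $\mu_n\le m+1$ and $\nu_n\le1/L$. By Markov's inequality, at least $N/(m+1)\ge N/L$ integers $n\le N$ satisfy the first condition, and $O(NL^{-2})$ violate the second. So there are $\gg N/L$ good integers. Let $X$ be the number of good $n$ for which $F_n$ occurs.

\smallskip
(ii) {\em First moment.} Let $n$ be good. Since $p(\omega)\le1/y$ on $\Omega_n$, we have $\sum_{\omega\in\Omega_n}p(\omega)^2\le L/y=o(1)$. The lower bound of Lemma \ref{avoid} gives
\begin{equation}\label{low}
\Prob(F_n)\ge(1-\nu_n)\prod_{\omega\in\Omega_n}(1-p(\omega))\ge(1-o(1))\,e^{-\mu_n}.
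\end{equation}
Hence $\E X\gg NL^{-1}e^{-m}\ge L^3$, by \eqref{small}.

\smallskip
(iii) {\em Second moment.} Let $n,n'$ be good, with $n-n'\notin B-B$. Then $\Omega_n$ and $\Omega_{n'}$ are disjoint. Their union has $\mu=\mu_n+\mu_{n'}\le2L$ and, by Lemma \ref{overlap}, $\eta\ll L^{4s^2+1}N^{-1/s}$. On $F_n\cap F_{n'}$ the set $A$ avoids this union, so Lemma \ref{avoid} and \eqref{low} yield
$$
\Prob(F_n\cap F_{n'})\le(1+o(1))\,e^{-\mu_n-\mu_{n'}}\le(1+o(1))\,\Prob(F_n)\Prob(F_{n'}).
$$
The pairs with $n-n'\in B-B$, which include the diagonal, contribute at most $|B|^2\,\E X\ll L^2\,\E X$ to $\E X^2$. Thus $\E X^2\le(1+o(1))(\E X)^2$, and Chebyshev's inequality gives $\Prob(X=0)=o(1)$.
\end{proof}

Under the hypothesis of Theorem \ref{th3}, the set $B\cap[1,N]$ satisfies \eqref{small} for infinitely many $N$. Letting $N$ tend to infinity through these values, we see that, for each $n_0$, the event that $B+sA$ contains all integers beyond $n_0$ has probability $0$. The theorem follows. \qed

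\section{The limit case of Theorem \ref{th1}: proof of Theorem \ref{th4}}\label{sec6}

By monotonicity, it suffices to treat $c=\lambda_s^{-1}$. Define $B_N$ by \eqref{Bn}. Let $G_N$ be the event that $B_N$ satisfies \eqref{small}, and let $H_N$ be the event that $B_N+sA$ contains all the integers of $(\sqrt N,N]$.

Conditionally on $B_N=B$, the set $A$ is distributed as $B\cup(A'\cap[(c\log N)^s,\infty))$, where $A'$ is another sequence of pseudo $s$-th powers. This set is contained in $A'\cup B$, so Proposition \ref{miss} gives $\Prob(G_N\cap H_N)\to0$. Choose an increasing sequence $(N_i)$ along which these probabilities are summable. Almost surely, only finitely many of the events $G_{N_i}\cap H_{N_i}$ occur.

Next, $|B_N|$ is a sum of independent Bernoulli variables. Its mean is $c\log N+O(1)$ by \eqref{mass}, and its variance is asymptotic to $c\log N$ because $p_x\to0$. By the central limit theorem,
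$$
W_N=\frac{|B_N|-c\log N}{\sqrt{c\log N}}
$$
converges in law to a standard Gaussian. In particular $\Prob(W_{N_i}\le-1)$ has a positive limit, so the event $\liminf_iW_{N_i}\le-1$ has positive probability. This event is unaffected by changing finitely many elements of $A$, hence it has probability $1$ by Kolmogorov's zero--one law. Since $\log\log N=o(\sqrt{\log N})$, it implies that $G_{N_i}$ occurs infinitely often.

Almost surely, then, $H_{N_i}$ fails for infinitely many $i$. Each failure provides an integer $n\in(\sqrt{N_i},N_i]$ outside $B_{N_i}+sA$. As $B_n\subset B_{N_i}$, this integer has no representation \eqref{rep}. \qed

\begin{thebibliography}{99}

\bibitem{BS} R. Boppana and J. Spencer, {\em A useful elementary correlation inequality}, J. Combin. Theory Ser. A {\bf 50} (1989), 305--307.

\bibitem{CD} J. Cilleruelo and J.-M. Deshouillers, {\em Gaps in sumsets of $s$ pseudo $s$-th powers}, Ann. Inst. Fourier {\bf 67} (2017), 1725--1738.

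\bibitem{CDLP} J. Cilleruelo, J.-M. Deshouillers, V. Lambert and A. Plagne, {\em Additive properties of sequences of pseudo $s$-th powers}, Math. Z. {\bf 284} (2016), 175--193. Our references are to arXiv:1407.5291.

\bibitem{DI} J.-M. Deshouillers and M. Iosifescu, {\em Sommes de $s+1$ pseudo-puissances $s$-i\`emes}, Rev. Roumaine Math. Pures Appl. {\bf 45} (2000), 427--435.

\bibitem{ER} P. Erd\H os and A. R\'enyi, {\em Additive properties of random sequences of positive integers}, Acta Arith. {\bf 6} (1960), 83--110.

\bibitem{G} J. H. Goguel, {\em \"Uber Summen von zuf\"alligen Folgen nat\"urlicher Zahlen}, J. Reine Angew. Math. {\bf 278/279} (1975), 63--77.

\bibitem{H} T. E. Harris, {\em A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. {\bf 56} (1960), 13--20.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, {\em An exponential bound for the probability of nonexistence of a specified subgraph in a random graph}, Random Graphs '87, Wiley, 1990, 73--87.

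\bibitem{L} B. Landreau, {\em \'Etude probabiliste des sommes des puissances $s$-i\`emes}, Compositio Math. {\bf 99} (1995), 1--31.

\bibitem{RW} O. Riordan and L. Warnke, {\em The Janson inequalities for general up-sets}, arXiv:1203.1024.

\bibitem{V} V. H. Vu, {\em On a refinement of Waring's problem}, Duke Math. J. {\bf 105} (2000), 107--134.

\end{thebibliography}

\end{document}
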